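\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title[A Short Proof of the Critical R\'enyi Order]
{A Short Proof of the Critical R\'enyi Order for Channel Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider channels whose rows are pairwise close in R\'enyi divergence of
order $\alpha>1$. Shvets proved that randomized response, thinned at small
budgets, maximizes the information trace in all dimensions and at all budgets
precisely when $\alpha\le2$. We give a short elementary proof of this theorem,
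including uniqueness and optimality for the canonical risk. The positive half
rests on the Taylor remainder of $u^\alpha v^{1-\alpha}$. Its monotonicity
compares each column with a singleton template. Its convexity gives a tangent
line that settles both budget regimes and their equality cases together. No
variational argument, concave envelope, or symmetrization is needed. Above
order two, crude moment estimates show that subset selection beats all
singleton mixtures at every positive budget, once the dimension is even and
exceeds an explicit bound.
\end{abstract}
\maketitle

\section{Introduction}

Let $W_1,\ldots,W_d$, with $d\ge3$, be the rows of a channel that each user
applies to a private symbol in $[d]$. Given an order $\alpha>1$ and a budget
$0\le C<\infty$, call the channel \emph{feasible} if
\[
D_\alpha(W_j\|W_i)\le\frac{\log(1+C)}{\alpha-1}\qquad\text{for all }i\ne j,
\]
where $D_\alpha$ is the R\'enyi divergence.

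Put $\bar W=d^{-1}\sum_iW_i$ and $a_i=dW_i/d\bar W$. The normalized column
$a=(a_1,\ldots,a_d)$ is a \emph{template}, that is, a nonnegative vector with
sum $d$. Its law $\nu$ under $\bar W$ is \emph{anchored}, meaning that its mean
is $\one=(1,\ldots,1)$. The design objective is the \emph{information trace}
\[
T(\nu)=\int\|a-\one\|^2\,d\nu .
\]
The \emph{singleton templates} are $b^i(t)=(1-t)\one+dt\,e_i$ for $0<t\le1$.
The \emph{singleton family} is the set of anchored laws carried by these
templates and $\one$. For $0\le p\le1$ and $0<t<1$ it contains
\begin{equation}\label{eq:rr}
\nu_{p,t}=(1-p)\,\delta_{\one}+\frac pd\sum_{i=1}^d\delta_{b^i(t)}.
\end{equation}
This is the law of \emph{randomized response}. A user sends a null symbol with
probability $1-p$, the true symbol with probability $pt$, and a uniformly random
symbol otherwise. The channel is \emph{thinned} when $p<1$.

Our purpose is a simpler proof of the main theorem of Shvets
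\cite[Theorem~1.1]{shvets}.

\begin{theorem}[Critical order, after Shvets; Theorem A]\label{thm:A}
Let $\alpha>1$. Randomized response maximizes the trace for all $d\ge3$ and all
$0\le C<\infty$ if and only if $\alpha\le2$. More precisely:
\begin{enumerate}
\item[(i)] Let $1<\alpha\le2$ and $d\ge3$. At each budget exactly one feasible
anchored law maximizes the trace, and it has the form \eqref{eq:rr}. There is a
threshold $C_*>0$ such that this law is thinned for $C<C_*$ and unthinned for
$C\ge C_*$. For every sample size it also minimizes the worst-case canonical
risk, under both i.i.d.\ and fixed-composition sampling.
\item[(ii)] Let $\alpha>2$ and $0<C<\infty$. In an explicit finite dimension,
a feasible subset-selection channel has strictly larger trace than every
feasible member of the singleton family.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:B} gives the trace statements in (i). Its optimizer is
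permutation invariant, so Proposition~\ref{prop:risk} gives the risk statement
when $C>0$. When $C=0$, only $\delta_{\one}$ is feasible. Part (ii) is
Theorem~\ref{thm:C}.
\end{proof}

\subsection{The argument and what it replaces}
The proof of (i) in \cite{shvets} first minimizes the cost of a template at a
fixed second moment, using compactness, Lagrange multipliers, and a
second-order condition. It next studies the singleton cost curve through its
fourth derivative, inverts the curve, and identifies a smallest concave
majorant. It then applies Jensen's inequality and examines equality separately
on the two branches.

Here the analysis comes from one function, the normalized Taylor remainder
$\kappa(u,v)$ of $u^\alpha v^{1-\alpha}$. It is an average of products of two
powers, with exponents $1-\alpha$ and $\alpha-2$, and both exponents are
nonpositive when $1<\alpha\le2$. So $\kappa$ is monotone and convex.
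Monotonicity shows that a template with $\|a-\one\|^2=d(d-1)t^2$ costs at least
$t^2A(t)$, for an explicit function $A$. Convexity shows that $A$ lies above
its tangent lines. Multiplying one tangent line by $t^2$ and integrating proves
optimality and uniqueness, on both sides of the threshold.

\subsection{Relation to earlier work}
R\'enyi differential privacy is due to Mironov \cite{mironov}, and its local
form is used by Duchi and Ruan \cite{duchi-ruan}. Describing an experiment by
the law of its normalized columns goes back to Blackwell \cite{blackwell}. At
order two and small budgets, thinned randomized response was shown to be
optimal among equivariant channels in \cite{shvets-growing}. Subset selection
was studied under pure local privacy by Ye and Barg \cite{ye-barg}.

From \cite{shvets} we take the formulation, the parameter $t$, the comparison
with singletons, and the function $A$. The strict convexity of $A$ is proved
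there too, using log-convexity in the course of the fourth-derivative
calculation. Proposition~\ref{prop:risk} condenses risk computations from that
paper. The idea of setting half-size subsets against a singleton bound of order
$d^{2/\alpha}$ is also from \cite{shvets}. We only replace its exact cost
formulas by cruder estimates, which leave the budget free.

That a singleton extremizes power sums at fixed mean and variance is a known
fact. It follows from Berry and Sanders \cite[Theorem~1]{berry-sanders}, as
noted in \cite{shvets}, and it belongs to the equal-variable principle of
C\^{\i}rtoaje \cite{cirtoaje}; see also Brady \cite{brady}. Our proof of it
combines two classical devices. One is Samuelson's bound on the largest
coordinate \cite{samuelson}. The other is to bound a monotone quadratic
remainder by its value at an endpoint, as in Bennett's inequality
\cite{bennett} and in Liao and Berg \cite{liao-berg}.

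What we add is the use of a single remainder for both the singleton comparison
and the convexity of $A$, and the weighted tangent inequality
\eqref{eq:tangent} in place of the envelope. None of the cited results is used
as an input.

\section{Templates and canonical risk}\label{sec:templates}

\subsection{Trace and cost in template coordinates}
Under input $i$ the template of the output has law $a_i\,d\nu$. Conversely,
for any anchored $\nu$ these $d$ measures are the rows of a channel whose
anchored law is $\nu$. Feasibility says that
\begin{equation}\label{eq:budget}
\int a_j^\alpha a_i^{1-\alpha}\,d\nu-1\le C\qquad(i\ne j),
\end{equation}
where the integrand is $0$ if $a_j=0$ and $+\infty$ if $a_i=0<a_j$. We call the
left sides the \emph{directed costs}. Since the trace and the costs depend only
on $\nu$, we optimize over anchored laws. On an event $\{a=b\}$ each $W_i$ is a
constant multiple of $\bar W$. Hence a finitely supported $\nu$ determines its
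channel up to an input-independent splitting of outputs.

Every template has a positive coordinate, so \eqref{eq:budget} forces all
coordinates to be positive almost surely. Put $D=d(d-1)$. A positive template
satisfies $\|a-\one\|^2=\sum_ia_i^2-d<D$, so we may define $t=t(a)\in[0,1)$,
$h$, and $l$ by
\[
\|a-\one\|^2=Dt^2,\qquad h=1+(d-1)t,\qquad l=1-t.
\]
The singletons $b^i(t)$ have this same parameter $t$ and are the permutations
of $(h,l,\ldots,l)$. Note that $h-l=dt$. Define also
\[
c(a)=\frac1D\sum_{i\ne j}\bigl(a_j^\alpha a_i^{1-\alpha}-1\bigr)
=\frac1D\Bigl[\Bigl(\sum_ia_i^\alpha\Bigr)\Bigl(\sum_ia_i^{1-\alpha}\Bigr)-d^2\Bigr].
\]
Then $\int c\,d\nu$ is the average of the directed costs, and every feasible
law satisfies
\begin{equation}\label{eq:moments}
T(\nu)=D\int t^2\,d\nu,\qquad \int c\,d\nu\le C.
\end{equation}

\subsection{The two canonical risks}
Let $x=a-\one$, which lies in $V=\one^\perp$, and regard
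$\Sigma=\int xx^\top d\nu$ as an operator on $V$. Thus $\tr\Sigma=T(\nu)$.
(The coordinates of \cite{shvets} are obtained by choosing an orthonormal basis
of $V$.) Given $n$ messages with centered templates $x_1,\ldots,x_n$, the
\emph{canonical estimator} of a probability vector $\theta$ is
\[
\widehat\theta=\frac{\one}{d}+\frac1n\sum_{r=1}^n\Sigma^{-1}x_r .
\]
Its risk $\E\|\widehat\theta-\theta\|^2$ is written $R^{\mathrm{iid}}_\theta$
when the inputs are drawn independently from $\theta$. It is written
$R^{\mathrm{fc}}_\theta$ when exactly $n\theta_i$ inputs equal $i$, in which
case $\theta$ ranges over the probability vectors with $n\theta\in\mathbb Z^d$.
Both risks are $+\infty$ by convention if $\Sigma$ is singular.

\begin{proposition}[The trace controls both risks]\label{prop:risk}
For every anchored law with trace $T>0$ and every $n\ge1$,
\[
n\sup_\theta R^{\mathrm{iid}}_\theta\ge\frac{(d-1)^2}{T},\qquad
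n\sup_\theta R^{\mathrm{fc}}_\theta\ge\frac{(d-1)^2}{T}-\frac{d-1}{d}.
\]
Both are equalities if the law is permutation invariant.
\end{proposition}

\begin{proof}
For the inequalities we may assume that $\Sigma$ is invertible. Put
$\gamma_i=e_i-\one/d$, so that $a_i=1+\gamma_i^\top x$ and
$\int a_ix\,d\nu=\Sigma\gamma_i$. Under input $i$, the vector $\Sigma^{-1}x$
therefore has mean $\gamma_i$. Its second moment is
$m_i=\int a_i\|\Sigma^{-1}x\|^2d\nu$. Hence $\widehat\theta$ is unbiased in both
models, and adding variances gives
\[
nR^{\mathrm{iid}}_\theta=\sum_i\theta_im_i-\|\theta-\one/d\|^2,\qquad
nR^{\mathrm{fc}}_\theta=\sum_i\theta_im_i-\frac{d-1}{d}.
\]
By the arithmetic--harmonic mean inequality for the eigenvalues of $\Sigma$,
\[
\frac1d\sum_im_i=\tr\Sigma^{-1}\ge\frac{(d-1)^2}{T}.
\]
Now take $\theta=\one/d$ in the first model, and in the second take the vertex
$e_i$ with the largest $m_i$.

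If the law is permutation invariant, the matrix $\int xx^\top d\nu$ has equal
diagonal entries and equal off-diagonal entries. So $\Sigma$ is the scalar
$T/(d-1)$ on $V$. The $m_i$ then coincide by symmetry and equal $(d-1)^2/T$,
which gives both equalities.
\end{proof}

\section{The frontier up to order two}\label{sec:frontier}

In this section $1<\alpha\le2$.

\subsection{One remainder and the singleton comparison}
For $u,v>0$, Taylor's formula in the variable $u$ at the point $v$ reads
\begin{equation}\label{eq:taylor}
u^\alpha v^{1-\alpha}=\alpha u+(1-\alpha)v+(u-v)^2\kappa(u,v),
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa(u,v)=\alpha(\alpha-1)\int_0^1(1-s)\,v^{1-\alpha}
\bigl(su+(1-s)v\bigr)^{\alpha-2}\,ds .
\end{equation}
The function $\kappa$ is positive and smooth. Since $1-\alpha<0$ and
$\alpha-2\le0$, it is nonincreasing in $u$ and strictly decreasing in $v$. With
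$h=1+(d-1)t$ and $l=1-t$ as before, set
\[
A(t)=d\,\bigl[\kappa(h,l)+\kappa(l,h)\bigr],\qquad 0\le t<1.
\]

\begin{lemma}[Singletons are cheapest]\label{lem:singleton}
A positive template $a$ with parameter $t$ satisfies $c(a)\ge t^2A(t)$.
Equality holds if and only if $a$ is a permutation of $b=(h,l,\ldots,l)$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:taylor} over all $d^2$ ordered pairs of coordinates of $b$. The
affine terms contribute $d^2$, and the remainders contribute
$(d-1)(h-l)^2[\kappa(h,l)+\kappa(l,h)]=Dt^2A(t)$. Thus $c(b)=t^2A(t)$.

To compare $a$ with $b$, center both at $l$. Because $\sum_i(a_i-1)=0$,
\begin{equation}\label{eq:center}
\sum_i(a_i-l)^2=Dt^2+dt^2=(h-l)^2.
\end{equation}
In particular $a_i\le h$ for every $i$. Sum \eqref{eq:taylor} over
$(u,v)=(a_i,l)$, and separately over $(u,v)=(l,a_i)$, and subtract the
corresponding sums for $b$. The affine terms cancel, so \eqref{eq:center} and
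the monotonicity of $\kappa$ give
\begin{align*}
l^{1-\alpha}\sum_i\bigl(a_i^\alpha-b_i^\alpha\bigr)
&=\sum_i(a_i-l)^2\bigl[\kappa(a_i,l)-\kappa(h,l)\bigr]\ge0,\\
l^{\alpha}\sum_i\bigl(a_i^{1-\alpha}-b_i^{1-\alpha}\bigr)
&=\sum_i(a_i-l)^2\bigl[\kappa(l,a_i)-\kappa(l,h)\bigr]\ge0.
\end{align*}
Each of the two positive power sums in $c$ is thus at least as large at $a$ as
at $b$, whence $c(a)\ge c(b)$. If equality holds, the second line vanishes.
Since $\kappa(l,\cdot)$ is strictly decreasing, every $a_i$ is then $l$ or $h$,
and \eqref{eq:center} makes $a$ a permutation of $b$.
\end{proof}

\subsection{Convexity and the threshold}

\begin{lemma}[The threshold]\label{lem:convex}
The function $A$ is strictly convex on $[0,1)$, tends to infinity as
$t\uparrow1$, and attains its minimum at a unique point $t_*\in(0,1)$.
\end{lemma}

\begin{proof}
Take $(u,v)=(h,l)$ or $(l,h)$ in \eqref{eq:kappa}, and fix $s<1$. Up to an
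additive constant, the logarithm of the integrand is
\[
(1-\alpha)\log v+(\alpha-2)\log\bigl(su+(1-s)v\bigr).
\]
Both arguments are positive affine functions of $t$, and $v$ is not constant.
So this expression is strictly convex in $t$. Exponentiating and integrating
shows that $A$ is strictly convex. Since $l\le h\le d$, we also have
$\kappa(h,l)\ge\frac12\alpha(\alpha-1)d^{\alpha-2}l^{1-\alpha}$, which tends to
infinity as $t\uparrow1$.

It remains to exclude a minimum at zero. The symmetric function
$\kappa(u,v)+\kappa(v,u)$ equals $\alpha(\alpha-1)/u$ on the diagonal, so both
of its partial derivatives at $(1,1)$ equal $-\alpha(\alpha-1)/2$. As
$h'+l'=d-2$, we get $A'(0)=-d(d-2)\alpha(\alpha-1)/2<0$.
\end{proof}

Put $C_*=t_*^2A(t_*)$. By Lemma~\ref{lem:convex}, the continuous function
$t^2A(t)$ increases strictly from $C_*$ to infinity on $[t_*,1)$. For
$C\ge C_*$, let $t_C$ be the point of this interval where it equals $C$.

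\subsection{One tangent line for both regimes}

\begin{theorem}[The frontier and its optimizer; Theorem B]\label{thm:B}
Let $d\ge3$, $1<\alpha\le2$, and $0\le C<\infty$. Define
\[
(p,\tau)=\begin{cases}(C/C_*,\,t_*),&C\le C_*,\\ (1,\,t_C),&C\ge C_*.\end{cases}
\]
Then $\nu_{p,\tau}$ is the only feasible anchored law of maximal trace. Each of
its directed costs is $C$, and its trace is $F_{\alpha,d}(C):=d(d-1)p\tau^2$.
\end{theorem}

\begin{proof}
In both cases $C=p\tau^2A(\tau)$ and $A'(\tau)\ge0$, and $A'(\tau)=0$ unless
$p=1$. The law $\nu_{p,\tau}$ is anchored and has trace $Dp\tau^2$. It is
permutation invariant, so each of its directed costs equals their average. By
Lemma~\ref{lem:singleton} this average is $p\tau^2A(\tau)=C$.

Now let $\nu$ be any feasible law with $q:=\int t^2d\nu\ge p\tau^2$. By
\eqref{eq:moments} it suffices to show that $\nu=\nu_{p,\tau}$.
Lemma~\ref{lem:singleton} and the tangent line to $A$ at $\tau$ give, for every
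positive template,
\begin{equation}\label{eq:tangent}
c(a)\ge t^2A(t)\ge A(\tau)\,t^2+A'(\tau)\,(t^3-\tau t^2).
\end{equation}
By strict convexity and the equality case of Lemma~\ref{lem:singleton}, the two
ends agree only if $a$ is $\one$ or one of the $b^i(\tau)$.

The last term in \eqref{eq:tangent} has nonnegative integral. Indeed, either
$A'(\tau)=0$, or else $p=1$, so that $q\ge\tau^2$ and Jensen's inequality gives
$\int t^3d\nu\ge q^{3/2}\ge\tau q$. Therefore
\[
C\ge\int c\,d\nu\ge A(\tau)\,q\ge A(\tau)\,p\tau^2=C.
\]
So $q=p\tau^2$, and \eqref{eq:tangent} is an equality almost surely. Thus $\nu$
is carried by $\one$ and the $b^i(\tau)$. Let $w_i$ be the mass of $b^i(\tau)$.
From $q=p\tau^2$ we get $\sum_iw_i=p$. The mean condition
$0=\int(a_i-1)\,d\nu=\tau(dw_i-p)$ then gives $w_i=p/d$.
\end{proof}

\begin{remark}[The shape of the frontier]
By \eqref{eq:taylor},
$t^2A(t)=(h^\alpha l^{1-\alpha}+l^\alpha h^{1-\alpha}-h-l)/d$. This is the cost
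curve of \cite{shvets}, so $t_*$, $C_*$, and $F_{\alpha,d}$ are the same as
there. At order two, $\kappa(u,v)=1/v$ and $A=d(1/h+1/l)$, whose minimum is at
$h/l=\sqrt{d-1}$.

Concavity of $F_{\alpha,d}$ is now a consequence of the theorem, because a
mixture of optimizers for two budgets is feasible for the mixed budget. For
two distinct budgets in $[C_*,\infty)$, a proper mixture charges two positive
values of $t$ and so is not optimal. Hence the upper branch is strictly
concave.
\end{remark}

\section{Failure at every budget above order two}\label{sec:above}

At a fixed budget and an order above two, the trace of the singleton family
grows sublinearly in $d$, while that of subset selection can grow linearly.

\begin{theorem}[Half-size subsets beat all singleton mixtures; Theorem C]\label{thm:C}
Let $\alpha>2$ and $0<C<\infty$. Put $\lambda=(1+C)^{1/(\alpha-1)}$ and
$\delta=(\lambda-1)/(\lambda+1)$, and let $d\ge4$ be any even integer with
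\begin{equation}\label{eq:dimension}
d^{\alpha-2}>(1+C)^2\,\delta^{-2\alpha}.
\end{equation}
On the subsets $B\subset[d]$ of size $d/2$, define
\[
W_i(B)=\binom{d}{d/2}^{-1}\cdot
\begin{cases}1+\delta,&i\in B,\\ 1-\delta,&i\notin B.\end{cases}
\]
This channel is feasible and has trace $d\delta^2$. Every feasible law $\nu$ in
the singleton family satisfies
\[
T(\nu)\le\bigl(d(1+C)\bigr)^{2/\alpha}<d\delta^2 .
\]
\end{theorem}

\begin{proof}
Each symbol lies in half of the subsets, so the rows are probability measures.
Their average is uniform. Every template therefore has coordinates
$1\pm\delta$, and the trace is $d\delta^2$. Since $a_j/a_i\le\lambda$, we have
$a_j^\alpha a_i^{1-\alpha}\le(1+C)a_j$, and integration gives
\eqref{eq:budget}.

Let $\nu$ be a feasible law in the singleton family. Almost surely $a$ is a
permutation of $(h,l,\ldots,l)$ with $l>0$, so
$\|a-\one\|^2=Dt^2\le(h-l)^2\le h^2$. Convexity of $z^{1-\alpha}$ gives
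$\sum_ia_i^{1-\alpha}\ge d$. Consequently
\[
d\int h^\alpha\,d\nu\le\sum_{i,j}\int a_j^\alpha a_i^{1-\alpha}\,d\nu\le d^2(1+C),
\]
where the terms with $i=j$ equal one. As $\alpha>2$,
\[
T(\nu)\le\int h^2\,d\nu\le\Bigl(\int h^\alpha\,d\nu\Bigr)^{2/\alpha}
\le\bigl(d(1+C)\bigr)^{2/\alpha}.
\]
By \eqref{eq:dimension}, the right side is smaller than $d\delta^2$.
\end{proof}

For example, take $C=3^{\alpha-1}-1$, which bounds the R\'enyi divergences by
$\log3$. Then $\delta=1/2$, and every even $d>36\cdot144^{1/(\alpha-2)}$ works.
The subset law is permutation invariant, so by Proposition~\ref{prop:risk} it
also has strictly smaller worst-case canonical risk than each feasible law in
the singleton family.

\section{Scope and further questions}

We have reproved the critical-order theorem together with the exact frontier.
The minimax results for unbiased and for general estimators in
\cite[Section~6]{shvets} use the frontier only through the statement of
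Theorem~\ref{thm:B}, and we do not repeat their proofs.

Above order two our estimates are chosen for brevity. The singleton bound
$(dC)^{2/\alpha}$ of \cite{shvets} is sharper than ours, and that paper gives a
separation with $d=5$ at order eight. The least dimension in which randomized
response fails at a given order, and the optimal channel when it does, are not
determined here.

\section*{Use of AI tools}
This paper was prepared by Claude (Anthropic), an AI system. No step of the
proofs relies on machine computation.

\end{document}
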